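\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Existence and structure of entrance laws for time-inhomogeneous generalized Mehler semigroups in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all probability entrance laws of an arbitrary time-inhomogeneous generalized Mehler semigroup on a separable Banach space, and we decide when there are any. The extremal ones correspond to the entire trajectories of a deterministic affine flow built from the noise, and every entrance law is a unique mixture of them. This frees a theorem of Rezvani Majid and R\"ockner from its assumptions of symmetry, finite moments, uniform boundedness and convergence at time $-\infty$. Tightness of the symmetrized noise is necessary for existence. It is sufficient for every deterministic forcing exactly when the evolution family satisfies a Mittag-Leffler condition. For L\'evy noise in Hilbert spaces we obtain a necessary and sufficient condition on the characteristics, together with the Fourier transforms of all extremals. As an application we settle existence and uniqueness of periodic entrance laws for bounded evolution families. Examples show that the deterministic obstruction to existence occurs even for centred noise with all exponential moments.
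\end{abstract}

\section{Introduction}

Let $E$ be a real separable Banach space and let $\pi=(\pi_{s,t})_{s\le t}$, $s,t\in\R$, be a Markovian family of transition probabilities on $E$. An \emph{entrance law}, also called an \emph{evolution system of measures}, is a family $\nu=(\nu_t)_{t\in\R}$ of probability measures with
\[
\nu_s\pi_{s,t}=\nu_t,\qquad s\le t .
\]
We write $\K(\pi)$ for the convex set of entrance laws and $\K_e(\pi)$ for the set of its extreme points. By Dynkin's theorem \cite{Dy78}, $\K(\pi)$ is a simplex. For a given $\pi$ two questions remain: is $\K(\pi)$ non-empty, and what is $\K_e(\pi)$?

We answer both for the generalized Mehler semigroups
\begin{equation}\label{mehler}
\pi_{s,t}(x,\cdot)=\delta_{U_{s,t}x}*\mu_{s,t},
\end{equation}
where $U=(U_{s,t})_{s\le t}$ is an evolution family of bounded operators. The basic example is the Ornstein--Uhlenbeck equation
\[
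dX(t)=A(t)X(t)\,dt+\sigma(t)\,dL(t)
\]
in a Hilbert space $H$, driven by a possibly cylindrical L\'evy process with symbol $\lambda$. Then $U$ is generated by $A(\cdot)$, and
\begin{equation}\label{symbol}
\widehat{\mu_{s,t}}(a)=\exp\Big(-\int_s^t\lambda\big(\sigma^*(r)U_{r,t}^*a\big)\,dr\Big),\qquad a\in H.
\end{equation}

Let $\K(U)$ be the space of all $\kappa=(\kappa_t)_{t\in\R}$ with $U_{s,t}\kappa_s=\kappa_t$ for $s\le t$, and let $\K^1(\pi)$ be the set of entrance laws with finite weak first moments. Rezvani Majid and R\"ockner \cite{RR}, extending Dynkin's Gaussian result \cite{Dy89}, treat \eqref{symbol} under the following assumptions: $U$ and $\sigma$ are uniformly bounded, $\lambda$ is real, and \eqref{symbol} with $s=-\infty$ defines measures $\mu_{-\infty,t}$ with finite weak first moments. Their main theorem says that $\K^1(\pi)$ is then a simplex whose extreme points are the families $(\mu_{-\infty,t}*\delta_{\kappa_t})_{t\in\R}$, $\kappa\in\K(U)$.

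The limit $\mu_{-\infty,t}$ is also central in the other work on this equation. See \cite{CM,FR,KR} for invariant measures, \cite{GL,Wo} for finite dimensions and \cite{Kn} for periodic coefficients. Ouyang and R\"ockner \cite{OR} prove that an entrance law exists if the traces and the L\'evy measures of $\mu_{s,t}$ stay bounded and the drifts converge as $s\to-\infty$. They also give a partial converse, in which the two boundedness conditions are shown to be necessary. Factorizations of invariant measures and entrance laws through $\mu_{-\infty,t}$, when it exists, can be found in \cite{CM,GL,OR}. However, the existence of an entrance law does not imply that $\mu_{s,t}$ converges.

The main result of the present paper, Theorem \ref{main}, assumes only the Chapman--Kolmogorov equations for \eqref{mehler}. If the symmetrizations of $\mu_{s,t}$ remain tight as $s\to-\infty$, then suitable translates of $\mu_{s,t}$ converge to a measure $\rho_t$. The translations produce an affine flow $\Phi_{s,t}(x)=U_{s,t}x+c_{s,t}$. We prove that $\K(\pi)\ne\emptyset$ if and only if this tightness holds and $\Phi$ has an entire trajectory. In that case $\K(\pi)$ is affinely homeomorphic to the set of probability measures on the entire trajectories. In particular, \emph{$\K_e(\pi)$ is always either empty or a copy of $\K(U)$}. The theorem of \cite{RR} is a special case in which $c=0$.

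Two further theorems make the existence criterion explicit. Theorem \ref{ML} identifies the evolution families for which tightness alone suffices, whatever the forcing. They are those for which the closed ranges $\overline{U_{s,t}E}$ stabilize as $s\to-\infty$. Theorem \ref{levy} gives, in Hilbert spaces, a necessary and sufficient condition on the L\'evy--Khinchin characteristics and a formula for all extremals. This closes the gap between the necessary and the sufficient conditions of \cite{OR}.

The closest earlier result that does not require convergence is due to Raja \cite{Ra}. For the recursion $X_k=BX_{k-1}+\xi_k$ in $\R^d$, with a fixed invertible matrix $B$, he shows that every solution is a mixture of translates of one extremal solution. For compact groups, where solutions always exist, the extremals form a single orbit by \cite{AUY,EG}. Like Raja, we use the shift-compactness theory of \cite{Cs,Pa}, and the argument for \eqref{eps} below follows his. In \cite{Ra} the invertibility of $B$ allows the centring constants to be absorbed. In our setting this can be impossible, and the flow $\Phi$ records the obstruction.

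Section 2 fixes the framework and collects some facts on convolutions. The main theorem is proved in Section 3 and the existence criteria in Section 4. Section 5 treats periodic entrance laws and replaces the exponential stability assumed in \cite{RR} by a necessary and sufficient spectral condition. Section 6 contains examples.

\section{Definitions, hypotheses and tools}

For a Polish space $X$, let $\PP(X)$ be the set of Borel probability measures on $X$. Weak convergence is denoted by $\Rightarrow$, and the image of a measure $\alpha$ under a map $f$ by $f\alpha$. For $\alpha\in\PP(E)$ we put $\bar\alpha(B)=\alpha(-B)$ and $\widehat\alpha(a)=\int e^{i\langle a,x\rangle}\alpha(dx)$, $a\in E^*$. We call $\alpha$ a \emph{factor} of $\gamma$ if $\gamma=\alpha*\beta$ for some $\beta\in\PP(E)$.

The only standing hypotheses are the following.
\begin{description}
\item[(A1)] The $U_{s,t}$ are bounded linear operators on $E$ with $U_{t,t}=I$ and $U_{r,t}U_{s,r}=U_{s,t}$ for $s\le r\le t$.
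\item[(A2)] The $\mu_{s,t}\in\PP(E)$ satisfy $\mu_{t,t}=\delta_0$ and $\mu_{s,t}=(U_{r,t}\mu_{s,r})*\mu_{r,t}$ for $s\le r\le t$.
\end{description}
They say that \eqref{mehler} is a Markovian family. It acts on measures by $\alpha\pi_{s,t}=(U_{s,t}\alpha)*\mu_{s,t}$. No regularity in time is assumed, so discrete time is included. Any open time interval can be reduced to $\R$ by a time change.

We give $\K(\pi)$ the topology of weak convergence at each time. It is metrizable, because $\nu_t$ is a continuous function of $\nu_{-n}$ whenever $-n\le t$.

A \emph{cocycle} is a family $(c_{s,t})_{s\le t}$ in $E$ with $c_{s,t}=U_{r,t}c_{s,r}+c_{r,t}$ for $s\le r\le t$. The maps $\Phi_{s,t}(x)=U_{s,t}x+c_{s,t}$ then satisfy $\Phi_{r,t}\circ\Phi_{s,r}=\Phi_{s,t}$. Their set of entire trajectories
\[
\K(\Phi):=\{m\in E^{\R}\mid \Phi_{s,t}(m_s)=m_t\text{ for all }s\le t\}
\]
is either empty or a translate of $\K(U)$. Both sets carry the topology of pointwise convergence.

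\begin{remark}\label{kolm}
Restriction to $-\N$ identifies $\K(\Phi)$ with a closed subset of $E^{\N}$, so $\K(\Phi)$ is Polish. For $\eta\in\PP(\K(\Phi))$ let $\eta_t$ be the law of $m_t$ under $\eta$. Then $\Phi_{s,t}\eta_s=\eta_t$. Conversely, every family $(\eta_t)_{t\in\R}$ in $\PP(E)$ with this property comes from exactly one $\eta\in\PP(\K(\Phi))$. This follows from Kolmogorov's extension theorem, applied to the images of $\eta_{-n}$ under $x\mapsto(\Phi_{-n,-k}(x))_{1\le k\le n}$. In particular, such a family can exist only if $\K(\Phi)\neq\emptyset$.
\end{remark}

Convolution is jointly weakly continuous. We also use the following two results from \cite[Chapter III, Theorems 2.1 and 2.2]. Let $\gamma_n=\alpha_n*\beta_n$ in $\PP(E)$, and suppose that $(\gamma_n)$ is tight.
\begin{description}
\item[(P1)] If $(\alpha_n)$ is tight, then so is $(\beta_n)$.
\item[(P2)] There are $x_n\in E$ such that $(\alpha_n*\delta_{-x_n})$ is tight.
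\end{description}
The next lemma lists classical consequences (compare \cite{Cs} and \cite[Chapter III]{Pa}) in the form we need.

\begin{lemma}\label{tools}
Let all measures belong to $\PP(E)$.
\begin{enumerate}
\item[(i)] If $\alpha*\beta=\alpha$, then $\beta=\delta_0$.
\item[(ii)] If $\alpha_n\Rightarrow\alpha$ and $\alpha_n*\beta_n\Rightarrow\alpha$, then $\beta_n\Rightarrow\delta_0$.
\item[(iii)] If $\alpha_n\Rightarrow\alpha$ and $\alpha_n*\delta_{y_n}\Rightarrow\gamma$, then $y_n$ converges in norm to some $y$, and $\gamma=\alpha*\delta_y$.
\item[(iv)] If each $\alpha_n$ is a factor of $\alpha_{n+1}$ and of $\gamma_n$, where $(\gamma_n)$ is tight, then $\alpha_n*\delta_{-z_n}$ converges weakly for suitable $z_n\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\in E^*$. For all small real $u$ we have $\widehat\alpha(ua)\ne0$, hence $\widehat\beta(ua)=1$. So $a=0$ $\beta$-a.e., and $\widehat\beta\equiv1$.

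(ii) By (P1) the sequence $(\beta_n)$ is tight. By (i) its only limit point is $\delta_0$.

(iii) By (P1) the sequence $(y_n)$ is relatively compact. Each limit point $y$ satisfies $\gamma=\alpha*\delta_y$, and by (i) there is only one such $y$.

(iv) By (P2) some sequence of translates $\alpha_n'=\alpha_n*\delta_{-x_n}$ is tight. Let $\rho$ and $\rho'$ be limit points of it. They are attained along subsequences with $n_j\le n_j'$, and $\alpha'_{n_j}$ is a factor of $\alpha'_{n'_j}$. So (P1) gives $\rho'=\rho*\beta$ for some $\beta$, and in the same way $\rho=\rho'*\beta'$. By (i), $\beta*\beta'=\delta_0$, so $\beta$ is a Dirac measure. Thus all limit points are translates of one measure $\rho$.

Let $d$ be a metric for weak convergence, and put $d_n=\inf_{z\in E}d(\alpha_n*\delta_{-z},\rho)$. Every subsequence of $(d_n)$ has a further subsequence tending to $0$. Hence $d_n\to0$, which proves (iv).
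\end{proof}

\section{Extremal entrance laws}

In expressions such as $\mu_{-n,t}$, the index $n$ runs over the positive integers with $-n\le t$. We consider the following condition on the symmetrized noise.
\begin{description}
\item[(S)] For every $t\in\R$, the sequence $(\mu_{-n,t}*\bar\mu_{-n,t})_n$ is tight.
\end{description}
A \emph{centring} is a family of vectors $z_{n,t}\in E$ such that, for every $t\in\R$ and some $\rho_t\in\PP(E)$,
\begin{equation}\label{centring}
\mu^\circ_{n,t}:=\mu_{-n,t}*\delta_{-z_{n,t}}\Rightarrow\rho_t\qquad\text{as }n\to\infty .
\end{equation}

\begin{lemma}\label{Slemma}
A centring exists if and only if {\rm(S)} holds. This is the case whenever $\K(\pi)\ne\emptyset$.
\end{lemma}

\begin{proof}
The measure $\mu_{-n,t}$ is a factor of $\mu_{-n-1,t}$, of $\mu_{-n,t}*\bar\mu_{-n,t}$, and of $\nu_t$ for every $\nu\in\K(\pi)$. By Lemma \ref{tools}(iv), either (S) or $\K(\pi)\ne\emptyset$ yields a centring. Conversely, \eqref{centring} implies $\mu_{-n,t}*\bar\mu_{-n,t}\Rightarrow\rho_t*\bar\rho_t$, and hence (S).
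\end{proof}

The family $(\rho_t)$ need not be an entrance law. The next proposition shows that it fails to be one only by a cocycle.

\begin{proposition}\label{flow}
Fix a centring. For all $s\le t$ the limit
\begin{equation}\label{c}
c_{s,t}:=\lim_{n\to\infty}(z_{n,t}-U_{s,t}z_{n,s})
\end{equation}
exists in norm, and $c$ is a cocycle. With $\Phi_{s,t}(x):=U_{s,t}x+c_{s,t}$ we have
\begin{equation}\label{inter}
(\rho_s*\theta)\pi_{s,t}=\rho_t*(\Phi_{s,t}\theta),\qquad\theta\in\PP(E).
\end{equation}
Moreover, for every $t\in\R$,
\begin{equation}\label{eps}
\varepsilon_{n,t}:=(U_{-n,t}\rho_{-n})*\delta_{z_{n,t}-c_{-n,t}}\Rightarrow\delta_0\qquad\text{as }n\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
By (A2),
\[
\mu^\circ_{n,t}*\delta_{z_{n,t}-U_{s,t}z_{n,s}}=(U_{s,t}\mu^\circ_{n,s})*\mu_{s,t}\Rightarrow(U_{s,t}\rho_s)*\mu_{s,t}.
\]
Lemma \ref{tools}(iii) shows that the limit \eqref{c} exists and that
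\begin{equation}\label{defect}
(U_{s,t}\rho_s)*\mu_{s,t}=\rho_t*\delta_{c_{s,t}} .
\end{equation}
The cocycle identity follows from \eqref{c}. Convolving \eqref{defect} with $U_{s,t}\theta$ gives \eqref{inter}. Finally, \eqref{defect} with $s=-n$ reads $\mu^\circ_{n,t}*\varepsilon_{n,t}=\rho_t$, so \eqref{eps} follows from Lemma \ref{tools}(ii).
\end{proof}

Whenever (S) holds, the symbols $z$, $\rho$, $c$ and $\Phi$ will refer to a fixed centring.

\begin{remark}\label{choice}
(i) The choice of centring does not matter. If $z'$ is another one, then $y_t=\lim_n(z'_{n,t}-z_{n,t})$ exists by Lemma \ref{tools}(iii). Hence $\rho_t'=\rho_t*\delta_{-y_t}$ and $\K(\Phi')=\K(\Phi)+y$.

(ii) If $\mu_{-n,t}$ converges for every $t$, we may take $z=0$. Then $c=0$ and $\K(\Phi)=\K(U)$. This applies when (S) holds and all $\mu_{s,t}$ are symmetric. Indeed, reflecting \eqref{centring} then gives $\mu^\circ_{n,t}*\delta_{2z_{n,t}}\Rightarrow\bar\rho_t$, so $z_{n,t}$ converges by Lemma \ref{tools}(iii).
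\end{remark}

We come to the main result.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item[a)] $\K(\pi)\ne\emptyset$ if and only if {\rm(S)} holds and $\K(\Phi)\ne\emptyset$.
\end{enumerate}
Suppose that this is the case.
\begin{enumerate}
\item[b)] The map
\[
\PP(\K(\Phi))\ni\eta\longmapsto\nu^\eta:=(\rho_t*\eta_t)_{t\in\R}
\]
is an affine homeomorphism onto $\K(\pi)$. One recovers $\eta$ from $\nu=\nu^\eta$ by
\begin{equation}\label{inverse}
\theta_{n,t}:=(U_{-n,t}\nu_{-n})*\delta_{z_{n,t}}\Rightarrow\eta_t\qquad\text{as }n\to\infty .
\end{equation}
\item[c)] The extremal entrance laws are the families $\nu^m:=(\rho_t*\delta_{m_t})_{t\in\R}$, $m\in\K(\Phi)$. For any $\nu\in\K_e(\pi)$, the map
\[
\K(U)\ni\kappa\longmapsto(\nu_t*\delta_{\kappa_t})_{t\in\R}
\]
is a homeomorphism onto $\K_e(\pi)$. Every entrance law is the barycentre of exactly one probability measure on $\K_e(\pi)$.
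\item[d)] A family $(\nu_t)_{t\in\R}$ in $\PP(E)$ belongs to $\K_e(\pi)$ if and only if there are $x_n\in E$ with $\pi_{-n,t}(x_n,\cdot)\Rightarrow\nu_t$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Slemma} we may assume (S). By \eqref{inter}, $\nu^\eta\in\K(\pi)$ for every $\eta\in\PP(\K(\Phi))$. The rest of the proof is divided into four claims.

\medskip\noindent\emph{Claim (i). Every $\nu\in\K(\pi)$ equals $\nu^\eta$ for some $\eta\in\PP(\K(\Phi))$.}

\smallskip\noindent
Define $\theta_{n,t}$ as in \eqref{inverse}. For $-n\le s\le t$ we have
\begin{equation}\label{two}
\nu_t=\mu^\circ_{n,t}*\theta_{n,t},\qquad
\theta_{n,t}=(U_{s,t}\theta_{n,s})*\delta_{z_{n,t}-U_{s,t}z_{n,s}} .
\end{equation}
By the first identity and (P1), $(\theta_{n,t})_n$ is tight for each $t$. Choose a subsequence along which it converges for all $t\in-\N$. By the second identity and \eqref{c}, it then converges for all $t\in\R$, and the limits $\eta_t$ satisfy $\eta_t=\Phi_{s,t}\eta_s$. The first identity gives $\nu_t=\rho_t*\eta_t$. Remark \ref{kolm} now proves the claim, and with it part a).

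\medskip\noindent\emph{Claim (ii). If $\nu=\nu^\eta$, then \eqref{inverse} holds. In particular, $\eta\mapsto\nu^\eta$ is injective.}

\smallskip\noindent
Since $\nu_{-n}=\rho_{-n}*\eta_{-n}$, we have
\[
\theta_{n,t}=(U_{-n,t}\rho_{-n})*(U_{-n,t}\eta_{-n})*\delta_{z_{n,t}}
=\varepsilon_{n,t}*(\Phi_{-n,t}\eta_{-n})=\varepsilon_{n,t}*\eta_t .
\]
By \eqref{eps} this converges to $\eta_t$. The marginals $\eta_t$ determine $\eta$ by Remark \ref{kolm}. (We cannot simply divide by $\widehat{\rho_t}$, since it may have zeros.)

\medskip\noindent\emph{Claim (iii). The affine bijection $\eta\mapsto\nu^\eta$ is a homeomorphism.}

\smallskip\noindent
It is continuous because convolution is. Suppose that $\nu^{\eta^j}\to\nu^\eta$. By (P1), $(\eta^j_{-n})_j$ is tight for each $n$. As $\K(\Phi)$ is closed in $E^\N$, the sequence $(\eta^j)$ is tight on $\K(\Phi)$. Each of its limit points $\eta'$ satisfies $\nu^{\eta'}=\nu^\eta$, so $\eta'=\eta$. This proves the claim and part b).

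Part c) follows. Indeed, the extreme points of $\PP(\K(\Phi))$ are the Dirac measures, the set $\K(\Phi)$ is a translate of $\K(U)$, and $\nu^\eta=\int\nu^m\,\eta(dm)$.

\medskip\noindent\emph{Claim (iv). Part d) holds.}

\smallskip\noindent
Given $x_n\in E$, put $y_{n,t}:=U_{-n,t}x_n+z_{n,t}$. Then
\begin{equation}\label{y}
\pi_{-n,t}(x_n,\cdot)=\mu^\circ_{n,t}*\delta_{y_{n,t}},\qquad
\lim_{n\to\infty}(y_{n,t}-U_{s,t}y_{n,s})=c_{s,t}.
\end{equation}
Suppose that $\pi_{-n,t}(x_n,\cdot)\Rightarrow\nu_t$ for all $t$. By Lemma \ref{tools}(iii), $m_t=\lim_ny_{n,t}$ exists and $\nu_t=\rho_t*\delta_{m_t}$. By \eqref{y}, $m\in\K(\Phi)$, so $\nu$ is extremal.

Conversely, let $\nu=\nu^m$ and set
\[
g_n(x):=\sum_{k=1}^n2^{-k}\big(1\wedge\|U_{-n,-k}x+z_{n,-k}-m_{-k}\|\big).
\]
By \eqref{inverse}, $\int g_n\,d\nu_{-n}\to0$. Choose $x_n$ with $g_n(x_n)\le\int g_n\,d\nu_{-n}$. Then $y_{n,t}\to m_t$ for all $t\in-\N$, and by \eqref{y} for all $t\in\R$. Hence $\pi_{-n,t}(x_n,\cdot)\Rightarrow\nu_t$.
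\end{proof}

Let $\K^1_e(\pi)$ be the set of extreme points of $\K^1(\pi)$.

\begin{corollary}\label{moments}
If $\K^1(\pi)\neq\emptyset$, then $\K^1_e(\pi)=\K_e(\pi)$. In this case $\nu^\eta\in\K^1(\pi)$ if and only if every $\eta_t$ has finite weak first moments.
\end{corollary}

\begin{proof}
A sum of two independent real random variables is integrable if and only if both are. So $\nu^\eta\in\K^1(\pi)$ if and only if all $\rho_t$ and all $\eta_t$ have finite weak first moments. This gives the second assertion and $\K_e(\pi)\subset\K_e^1(\pi)$. The reverse inclusion holds because $\K^1(\pi)$ is a face of $\K(\pi)$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{RR}, the family $(\mu_{-\infty,t})$ is an entrance law and the $\mu_{s,t}$ are symmetric. By Remark \ref{choice}(ii) we may take $z=0$ and $\K(\Phi)=\K(U)$. Comparing Fourier transforms gives $\rho_t=\mu_{-\infty,t}$, which has mean zero. Thus Theorem \ref{main} and Corollary \ref{moments} contain the main theorem of \cite{RR}.
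\end{remark}

\section{Existence of entrance laws}

\subsection{A Mittag-Leffler condition}

If $d$ is a cocycle, then the measures $\mu_{s,t}*\delta_{d_{s,t}}$ again satisfy (A2). We denote the corresponding Mehler semigroup by $\pi^d$. Adding a forcing term $f(t)\,dt$ to the Ornstein--Uhlenbeck equation corresponds to
\begin{equation}\label{forcing}
d_{s,t}=\int_s^tU_{r,t}f(r)\,dr .
\end{equation}
Condition (S) is the same for $\pi$ and $\pi^d$. Whether it suffices for existence depends on the following property of $U$.
\begin{description}
\item[(ML)] For every $t\in\R$ there is $s\le t$ such that $\overline{U_{r,t}E}=\overline{U_{s,t}E}$ for all $r\le s$.
\end{description}

\begin{theorem}\label{ML}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(S)}.
\begin{enumerate}
\item[a)] If {\rm(ML)} holds, then $\K(\pi^d)\ne\emptyset$ for every cocycle $d$. In particular, $\K(\pi)\ne\emptyset$.
\item[b)] If {\rm(ML)} fails, then $\K(\pi^d)=\emptyset$ for some cocycle $d$. If $U$ is strongly continuous, then $d$ can be taken of the form \eqref{forcing} with $f\in C(\R;E)$.
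\end{enumerate}
\end{theorem}

Theorem \ref{main} reduces this to a deterministic question, namely whether the first derived projective limit of the system $(E,U_{s,t})$ vanishes. The answer to that question goes back to the abstract Mittag-Leffler theorem and to Palamodov \cite{Pal}; see also \cite[Section 3.2]{We}. We give the direct argument.

\begin{proof}
a) It suffices to treat $d=0$, that is, to show $\K(\Phi)\neq\emptyset$. Choose $t_0=0$ and $t_{j+1}\le t_j-1$ such that $\overline{U_{r,t_j}E}$ is the same for all $r\le t_{j+1}$. Put $G_j:=\overline{\Phi_{t_{j+1},t_j}(E)}$. The set $\overline{\Phi_{t_{j+2},t_j}(E)}$ is contained in $G_j$, and both are cosets of the same closed subspace. So they are equal. Consequently $\Phi_{t_{j+1},t_j}(G_{j+1})$ is dense in $G_j$.

We can therefore choose $y_j\in G_j$ recursively, with $\Phi_{t_{j+1},t_j}(y_{j+1})$ so close to $y_j$ that
\[
\|\Phi_{t_{j+1},t_i}(y_{j+1})-\Phi_{t_j,t_i}(y_j)\|\le2^{-j},\qquad 0\le i\le j .
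\]
Then $m_t:=\lim_j\Phi_{t_j,t}(y_j)$ exists for every $t=t_i$, hence for every $t\in\R$, and $m\in\K(\Phi)$.

b) Suppose that (ML) fails at the time $t_*$. The spaces $F_n:=\overline{U_{t_*-n,t_*}E}$ decrease, and $J:=\{n\in\N\mid F_{n+1}\ne F_n\}$ is infinite. For $n\in J$ choose $v_n\in E$ with $U_{t_*-n,t_*}v_n\notin F_{n+1}$. Choose also a probability measure $\gamma_n$ on $(t_*-n-1,t_*-n]$ such that
\[
w_n:=\int U_{r,t_*}v_n\,\gamma_n(dr)\notin F_{n+1}.
\]
In general we take the Dirac measure at $t_*-n$. If $U$ is strongly continuous, we take instead a continuous density with compact support in the open interval, sufficiently close to its right endpoint.

For any real numbers $h_n$, the locally finite sum
\[
d_{s,t}:=\sum_{n\in J}h_n\int_{(s,t]}U_{r,t}v_n\,\gamma_n(dr)
\]
is a cocycle of the required form, and $d_{t_*-n-1,t_*}=\sum_{k\in J,\,k\le n}h_kw_k$. Since $w_n\notin F_{n+1}$, we can choose the $h_n$ recursively so that
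\[
\operatorname{dist}\big(c_{t_*-n-1,t_*}+d_{t_*-n-1,t_*},\,F_{n+1}\big)\ge n,\qquad n\in J .
\]
The vectors $z_{n,t}+d_{-n,t}$ form a centring for $\pi^d$, with cocycle $c+d$. An entire trajectory $m$ of the corresponding flow would satisfy
\[
m_{t_*}\in c_{t_*-n-1,t_*}+d_{t_*-n-1,t_*}+F_{n+1},
\]
and so $\|m_{t_*}\|\ge n$ for all $n\in J$. This is impossible. By Theorem \ref{main}a), $\K(\pi^d)=\emptyset$.
\end{proof}

\begin{remark}
Condition (ML) holds if $\dim E<\infty$, and it holds if all $U_{s,t}$ have dense range. The latter is true for invertible evolution families. It is also true if $U_{s,t}=e^{(t-s)A}$ for an analytic $C_0$-semigroup: if $a\in E^*$ annihilates $e^{uA}E$, then the analytic function $r\mapsto\langle a,e^{rA}x\rangle$ vanishes for $r\ge u$, hence for all $r>0$, and so $a=0$. In all these cases, $\K(\pi)\ne\emptyset$ is equivalent to (S).
\end{remark}

\subsection{L\'evy noise in Hilbert spaces}

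Let $E=H$ be a Hilbert space and put $\tau(x):=x/(1+\|x\|^2)$. We write $[b,R,M]$ for the infinitely divisible measure with Fourier transform
\begin{equation}\label{LK}
\exp\Big(i\langle a,b\rangle-\tfrac12\langle Ra,a\rangle+\int_H\big(e^{i\langle a,x\rangle}-1-i\langle a,\tau(x)\rangle\big)M(dx)\Big).
\end{equation}
Here $b\in H$, the operator $R\ge0$ is of trace class, and $M$ is a measure on $H\setminus\{0\}$ that integrates $1\wedge\|x\|^2$. Every infinitely divisible measure has exactly one such representation \cite[Chapter VI, Theorem 4.10]{Pa}. The characteristics add under convolution, and for a bounded operator $B$,
\begin{equation}\label{image}
B[b,R,M]=\Big[Bb+\int_H\big(\tau(Bx)-B\tau(x)\big)M(dx),\ BRB^*,\ (BM)|_{H\setminus\{0\}}\Big].
\end{equation}

The sets $\{a\mid\langle Qa,a\rangle\le1\}$, with $Q\ge0$ of trace class, form a base of neighbourhoods of $0$ for the Sazonov topology. By the Minlos--Sazonov theorem \cite[Chapter VI, Section 2]{Pa}, a positive definite function with value $1$ at $0$ is the Fourier transform of a probability measure if and only if it is Sazonov continuous at $0$.

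We speak of the \emph{L\'evy case} if $E=H$ and $\mu_{s,t}=[b_{s,t},R_{s,t},M_{s,t}]$ for all $s\le t$. In this case we set
\[
N_{s,t}:=\tr R_{s,t}+\int_H(1\wedge\|x\|^2)\,M_{s,t}(dx),\qquad
\Psi_t(a):=\sup_{s\le t}\big(-\log|\widehat{\mu_{s,t}}(a)|\big)\in[0,\infty].
\]
By (A2) and \eqref{image}, $R_{s,t}$, $M_{s,t}$ and $-\log|\widehat{\mu_{s,t}}|$ increase as $s$ decreases.

\begin{remark}
Suppose that $U$ and $\sigma$ are strongly continuous, that $\lambda$ is continuous and negative definite with $\lambda(0)=0$, and that \eqref{symbol} defines probability measures. Then we are in the L\'evy case. To see this, let $\psi(a)$ be the integral in \eqref{symbol}. The function $\psi$ is negative definite and continuous along lines. On a convex Sazonov neighbourhood of $0$ where $|1-e^{-\psi}|<\frac12$, the principal logarithm of $e^{-\psi}$ is therefore $-\psi$. Hence each $e^{-\psi/k}$, $k\in\N$, is positive definite and Sazonov continuous at $0$. In this situation
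\[
\Psi_t(a)=\int_{-\infty}^t\operatorname{Re}\lambda\big(\sigma^*(r)U_{r,t}^*a\big)\,dr .
\]
\end{remark}

\begin{theorem}\label{levy}
Assume {\rm(A1)} and {\rm(A2)}, and consider the L\'evy case.
\begin{enumerate}
\item[a)] The following are equivalent:
\begin{enumerate}
\item[(i)] condition {\rm(S)};
\item[(ii)] $\Psi_t$ is Sazonov continuous at $0$ for every $t$;
\item[(iii)] $\sup_{s\le t}N_{s,t}<\infty$ for every $t$.
\end{enumerate}
\item[b)] $\K(\pi)\neq\emptyset$ if and only if there are $x_n\in H$ such that
\begin{equation}\label{criterion}
\sup_n\big(N_{-n,t}+\|U_{-n,t}x_n+b_{-n,t}\|\big)<\infty\qquad\text{for every }t\in\R .
\end{equation}
If {\rm(ML)} holds, or if all $\mu_{s,t}$ are symmetric, this is equivalent to the conditions in a).
\item[c)] Assume the conditions in a), and let $R_t$ and $M_t$ be the increasing limits of $R_{s,t}$ and $M_{s,t}$ as $s\to-\infty$. The extremal entrance laws are exactly the families $\nu_t=[m_t,R_t,M_t]$, $t\in\R$, where $m\in H^\R$ solves
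\begin{equation}\label{meq}
m_t=U_{s,t}m_s+b_{s,t}+\int_H\big(\tau(U_{s,t}x)-U_{s,t}\tau(x)\big)M_s(dx),\qquad s\le t .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
a) The argument treats each $t$ separately. Under (i) we have $e^{-\Psi_t}=|\widehat{\rho_t}|$, which gives (ii).

Assume (ii), and choose $Q\ge0$ of trace class such that $\Psi_t(a)\le1$ whenever $\langle Qa,a\rangle\le1$. For fixed $s\le t$ let
\[
q(a):=-\log|\widehat{\mu_{s,t}}(a)|=\tfrac12\langle R_{s,t}a,a\rangle+\int_H(1-\cos\langle a,x\rangle)\,M_{s,t}(dx).
\]
For $k\in\N$ we have $1-\cos ku\le k^2(1-\cos u)$, so $q(a)\le k^2q(a/k)$. Taking the least $k\in\N$ with $k^2\ge\langle Qa,a\rangle$ gives $q(a)\le2+2\langle Qa,a\rangle$. We integrate this against the standard Gaussian measure on the span of the first $j$ vectors of an orthonormal basis, and let $j\to\infty$. The result is
\[
\tfrac12\tr R_{s,t}+\int_H\big(1-e^{-\|x\|^2/2}\big)M_{s,t}(dx)\le2+2\tr Q .
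\]
Since $1-e^{-u/2}\ge(1\wedge u)/3$ for $u\ge0$, (iii) follows.

Assume (iii). Then $R_t$ is of trace class, $M_t$ integrates $1\wedge\|x\|^2$, and
\[
[0,R_t,M_t]=[0,R_{-n,t},M_{-n,t}]*[0,R^{n},M^{n}],
\]
where $R^n=R_t-R_{-n,t}$ and $M^n=M_t-M_{-n,t}$. By monotone convergence,
\[
\Delta_n:=\tr R^n+\int_H(1\wedge\|x\|^2)\,M^n(dx)\longrightarrow0 .
\]
Splitting $M^n$ at $\|x\|=1$, we write $[0,R^n,M^n]$ as the law of $Y_n+Y_n'+y_n$. Here $Y_n$ consists of the Gaussian part and the compensated small jumps, so $\mathbb E\|Y_n\|^2\le\Delta_n$. The variable $Y_n'$ is compound Poisson with $\mathbb P(Y_n'\ne0)\le\Delta_n$. The constant $y_n=\int(x1_{\{\|x\|\le1\}}-\tau(x))M^n(dx)$ has norm at most $\Delta_n$. Hence the sum tends to $0$ in probability, and
\begin{equation}\label{bcentring}
\mu_{-n,t}*\delta_{-b_{-n,t}}=[0,R_{-n,t},M_{-n,t}]\Rightarrow[0,R_t,M_t].
\end{equation}
This proves (i). In the rest of the proof we use the centring $z_{n,t}=b_{-n,t}$, for which $\rho_t=[0,R_t,M_t]$.

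b) Suppose that $\K(\pi)\ne\emptyset$. Then (iii) holds. Claim (iv) in the proof of Theorem \ref{main} provides $x_n$ such that $y_{n,t}=U_{-n,t}x_n+b_{-n,t}$ converges for every $t$. So \eqref{criterion} holds.

Conversely, \eqref{criterion} implies (iii) and hence (S). Along a subsequence, $y_{n,t}$ converges weakly in $H$ for all $t\in-\N$. By \eqref{y} it converges weakly for all $t\in\R$, and the limits form an element of $\K(\Phi)$. So $\K(\pi)\ne\emptyset$ by Theorem \ref{main}a). The last assertion follows from Theorem \ref{ML}a) and Remark \ref{choice}(ii).

c) Compare the first characteristics on the two sides of \eqref{defect}, using \eqref{image}. This shows that the right-hand side of \eqref{meq} is $\Phi_{s,t}(m_s)$. Now apply Theorem \ref{main}c).
\end{proof}

\section{An application: existence and uniqueness of periodic entrance laws}

Suppose that $U_{s+T,t+T}=U_{s,t}$ and $\mu_{s+T,t+T}=\mu_{s,t}$ for all $s\le t$. We choose the unit of time so that $T=1$, and we call an entrance law \emph{periodic} if $\nu_{t+1}=\nu_t$ for all $t$. Let $V:=U_{0,1}$.

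We have $\mu_{-n,t+1}=\mu_{-n-1,t}$. Under (S) we can therefore choose the centring for $t\in[0,1)$ and extend it by $z_{n,t+1}=z_{n+1,t}$ for large $n$. In the L\'evy case the centring $z_{n,t}=b_{-n,t}$ has this property. Then $\rho_{t+1}=\rho_t$ and $\Phi_{s+1,t+1}=\Phi_{s,t}$. We put $\phi:=\Phi_{0,1}$.

\begin{theorem}\label{periodic}
Assume {\rm(A1)}, {\rm(A2)} and periodicity.
\begin{enumerate}
\item[a)] Under {\rm(S)}, the formula $\nu_t=\rho_t*(\Phi_{\lfloor t\rfloor,t}\theta)$ defines a bijection between the $\phi$-invariant measures $\theta\in\PP(E)$ and the periodic entrance laws. Here $\nu\in\K_e(\pi)$ if and only if $\theta$ is the Dirac measure at a fixed point of $\phi$.
\end{enumerate}
Suppose in addition that $\sup_n\|V^n\|<\infty$.
\begin{enumerate}
\item[b)] If there is a periodic entrance law, then there is one in $\K_e(\pi)$. In the L\'evy case, a periodic entrance law exists if and only if
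\begin{equation}\label{percrit}
\sup_n\big(N_{-n,0}+\|b_{-n,0}\|\big)<\infty .
\end{equation}
\item[c)] If there is a periodic entrance law, then it is unique if and only if the complexification of $V$ has no eigenvalue of modulus one.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Suppose that $\nu^\eta$ is periodic. The family $(\eta_{t+1})_{t\in\R}$ is consistent with $\Phi$ and gives the same entrance law as $(\eta_t)_{t\in\R}$. By Theorem \ref{main}b), $\eta_{t+1}=\eta_t$. So $\theta:=\eta_0$ is $\phi$-invariant and $\eta_t=\Phi_{\lfloor t\rfloor,t}\theta$. Conversely, if $\phi\theta=\theta$, then $\eta_t:=\Phi_{k,t}\theta$ does not depend on the integer $k\le t$. This family is consistent and periodic. The remaining assertions follow from Theorem \ref{main}b) and c).

b) With respect to the equivalent norm $|x|:=\sup_{n\ge0}\|V^nx\|$, the map $\phi$ is $1$-Lipschitz. Let $\theta$ be $\phi$-invariant and let $x\in\operatorname{supp}\theta$. For the open balls of this norm and every $\epsilon>0$,
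\[
\theta\big(B(\phi^n(x),\epsilon)\big)\ge\theta\big(B(x,\epsilon)\big)>0,\qquad n\in\N .
\]
So the orbit of $x$ has no infinite $2\epsilon$-separated subset, and it is relatively compact. The averages $\bar x_n=\frac1n\sum_{k<n}\phi^k(x)$ lie in its closed convex hull, which is compact. They satisfy
\[
\phi(\bar x_n)-\bar x_n=\tfrac1n\big(\phi^n(x)-x\big)\longrightarrow0 .
\]
Any limit point of $(\bar x_n)$ is thus a fixed point of $\phi$. With a) and Lemma \ref{Slemma}, this proves the first assertion.

Now consider the L\'evy case. If $\sup_nN_{-n,0}<\infty$, then \eqref{bcentring} gives the tightness in (S) for $t=0$. It extends to integer $t$ by periodicity, and to all $t$ by (A2). So $\sup_nN_{-n,0}<\infty$ is equivalent to (S), and we may assume both. By \eqref{eps},
\[
(V^n\rho_0)*\delta_{b_{-n,0}-\phi^n(0)}\Rightarrow\delta_0 .
\]
There is a ball to which every $V^n\rho_0$ gives mass greater than $\frac12$. Hence $b_{-n,0}-\phi^n(0)$ is bounded, and \eqref{percrit} holds if and only if $(\phi^n(0))_n$ is bounded.

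If $\phi(p)=p$, then $\phi^n(0)=p-V^np$ is bounded. Conversely, if $(\phi^n(0))_n$ is bounded, then its averages have a weak limit point in $H$. This is a fixed point by the computation above.

c) By b), $\phi$ has a fixed point, so a translation conjugates it to $V$. By a), uniqueness means that $\delta_0$ is the only $V$-invariant probability measure. If $w$ is an eigenvector with an eigenvalue of modulus one, and $\zeta$ is uniform on the unit circle, then the law of $\operatorname{Re}(\zeta w)$ is another invariant measure.

Conversely, let $\theta\ne\delta_0$ be $V$-invariant. We have $|Vx|\le|x|$, and both sides have the same law under $\theta$. So equality holds on $\operatorname{supp}\theta$, a set which $V$ maps into itself. Any $x\ne0$ in this set has an orbit that is bounded away from $0$. The orbit is relatively compact by the proof of b).

We now use the Jacobs--de Leeuw--Glicksberg theorem \cite[Chapter I, Section 1]{Ei}. It states that if all orbits of an operator on a complex Banach space are relatively compact, then the space is the direct sum of two subspaces: the vectors whose orbits tend to $0$, and the closed span of the eigenvectors with eigenvalues of modulus one. We apply it to the closed invariant subspace of the complexification that consists of the vectors with relatively compact orbits. Since $V^nx\not\to0$, the second summand is not zero.
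\end{proof}

\begin{remark}
(i) In \cite{RR}, uniqueness is proved within $\K^1(\pi)$ under the assumption $\|U_{s,t}\|\le Ce^{-\omega(t-s)}$ with $\omega>0$. Theorem \ref{periodic} applies to every uniformly bounded periodic $U$ and to all entrance laws.

(ii) Consider \eqref{symbol} with constant $\sigma$ and $U_{s,t}=e^{(t-s)A}$ for a bounded $C_0$-semigroup. If $\nu$ is a periodic entrance law, then $\int_0^1\nu_t\,dt$ is an invariant measure. So \eqref{percrit} is necessary and sufficient for the existence of an invariant probability measure. The convergence of the drift, which appears in the sufficient conditions of \cite{CM,FR,KR}, is replaced by its boundedness.
\end{remark}

\section{Examples}

All examples are of the form \eqref{symbol}, with $\sigma=I$ and $U_{s,t}=S_{t-s}$ for a $C_0$-semigroup $(S_r)_{r\ge0}$.

\subsection{Stable noise with arbitrary index and forcing}

Let $(e_k)$ be an orthonormal basis of $H$ and let $S_re_k=e^{-\omega_kr}e_k$, where $0<\omega_1\le\omega_2\le\dots$ and $\sum_k\omega_k^{-1}<\infty$. The Dirichlet heat semigroup on $L^2(0,1)$ is an instance. Let $\lambda(a)=\|a\|^\alpha$ with $0<\alpha\le2$. The range $1<\alpha<2$ is treated in \cite{RR}. Jensen's inequality for the finite measure $e^{-\alpha\omega_1r/2}dr$ gives
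\[
\int_0^\infty\|S_ra\|^\alpha dr\le C\Big(\int_0^\infty e^{\omega_1r}\|S_ra\|^2dr\Big)^{\alpha/2}
\le C\Big(\sum_k\frac{\langle a,e_k\rangle^2}{\omega_k}\Big)^{\alpha/2}.
\]
So the measures $\mu_{s,t}$ exist and (S) holds. Condition (ML) holds because the $S_r$ have dense range.

Let $f\in C(\R;H)$ have arbitrary growth, and define $d$ by \eqref{forcing}. By Theorems \ref{main} and \ref{ML}, $\pi^d$ has entrance laws. The extremal ones have the Fourier transforms
\[
\exp\Big(i\langle a,m_t\rangle-\int_0^\infty\|S_ra\|^\alpha dr\Big),\qquad\text{where } m_t=S_{t-s}m_s+d_{s,t}\text{ for all }s\le t .
\]
For $\alpha\le1$, no entrance law has finite weak first moments.

\subsection{Centred noise with all exponential moments}

Put $h_k=2^k$, $p_k=\exp(-4^k)$ and $\ell_k=(p_kh_k)^{-1}$ for $k\in\N$. Let $(e_k)$ be an orthonormal sequence in $H$, and let
\[
\lambda(a)=\sum_kp_k\big(1-e^{ih_k\langle a,e_k\rangle}+ih_k\langle a,e_k\rangle\big).
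\]
This is the symbol of a compensated compound Poisson process $L$. It has mean zero, and $\mathbb Ee^{u\|L(1)\|}<\infty$ for all $u>0$.

Suppose that $(S_r)$ is a contraction semigroup with $\|S_re_k\|\le e^{-r/(2\ell_k)}$. The limit $M_\infty$ of $M_{s,t}$ as $s\to-\infty$ does not depend on $t$, and
\[
\int_H(1\wedge\|x\|)\,M_\infty(dx)=\sum_kp_k\int_0^\infty\big(1\wedge h_k\|S_re_k\|\big)dr\le\sum_k2p_k\ell_k(1+\log h_k)<\infty .
\]
So (S) holds. With $g:=\sum_ke_k/\ell_k$ we have $b_{s,t}=\int\tau\,dM_{s,t}-\int_0^{t-s}S_rg\,dr$, and the first term converges as $s\to-\infty$. By \eqref{bcentring}, $z_{n,t}=-\int_0^{t+n}S_rg\,dr$ is a centring. For it,
\[
\widehat{\rho_t}(a)=\exp\int_H(e^{i\langle a,x\rangle}-1)\,M_\infty(dx),\qquad
\Phi_{s,t}(x)=S_{t-s}x-\int_0^{t-s}S_rg\,dr .
\]
The same noise now gives opposite answers for two semigroups.

\begin{example}[Entrance laws without a limit at $-\infty$]
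Let $(e_k)$ be a basis of $H$ and let $S_re_k=e^{-r/\ell_k}e_k$. The generator is bounded, so exactly one entire trajectory of $\Phi$ passes through each $y\in H$ at time $0$. It is given by
\[
\langle m_t,e_k\rangle=e^{-t/\ell_k}\big(1+\langle y,e_k\rangle\big)-1 .
\]
Hence $\K_e(\pi)$ is homeomorphic to $H$. On the other hand, $\langle z_{n,t},e_k\rangle\to-1$ for every $k$. So $\|z_{n,t}\|\to\infty$, and $\mu_{-n,t}$ does not converge.

Under $\nu^m_0$ the $k$-th coordinate has mean $p_kh_k\ell_k+\langle y,e_k\rangle=1+\langle y,e_k\rangle$, which is not square summable in $k$. A measure with finite weak first moments has a mean in $H$, by the closed graph theorem. So Corollary \ref{moments} gives $\K^1(\pi)=\emptyset$. Thus none of these entrance laws is covered by \cite{RR} or produced by the existence theorem of \cite{OR}.
\end{example}

\begin{example}[No entrance law although (S) holds]
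Let $H=\bigoplus_kL^2(0,\ell_k)$. On each summand let $S_r$ be the right shift, filled in with zeros, and let $e_k$ be the constant function $\ell_k^{-1/2}$. Then $\|S_re_k\|^2=(1-r/\ell_k)^+\le e^{-r/\ell_k}$, as required.

The operator $S_r$ vanishes on the $k$-th summand for $r\ge\ell_k$. So for any $m\in\K(\Phi)$, the $k$-th component of $m_0$ equals
\[
-\ell_k^{-1}\int_0^{\ell_k}S_re_k\,dr,
\]
which is the function $u\mapsto-\ell_k^{-3/2}u$. Its squared norm is $\frac13$ for every $k$, contradicting $m_0\in H$. Hence $\K(\Phi)=\emptyset$ and $\K(\pi)=\emptyset$.

If $\lambda$ is replaced by $\operatorname{Re}\lambda$, then $\Psi_t$ is unchanged and the noise is symmetric. Since $\K(U)=\{0\}$, there is then exactly one entrance law. So in Theorem \ref{levy}b), symmetric noise cannot be replaced by centred noise.
\end{example}

\subsection{An unbounded group}

We show that Theorem \ref{periodic}b) fails without the bound on $\|V^n\|$. Shifts whose invariant measures have no mean are also used in linear dynamics; see \cite{Zh} and the work of Steenbeck cited there.

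For $k\ge2$ let $C_k=\R/8^k\mathbb Z$, and let $|u|$ be the distance from $u\in C_k$ to $0$. Put
\[
w_k(u)=2^{-k}\exp\big((4^k-|u|)^+\big),\qquad\widetilde H=\bigoplus_{k\ge2}L^2(C_k,w_k^2\,du).
\]
Since $\log w_k$ is $1$-Lipschitz, the translations form a $C_0$-group $(S_r)$ on $\widetilde H$ with $\|S_r\|\le e^{|r|}$. Let $A$ be its generator. The closed subspace $H=\{f\mid\int_{C_k}f_k\,du=0\text{ for all }k\}$ is invariant.

Fix a smooth probability density $\chi$ supported in $(0,1)$, and set $f^0_k=\chi(\cdot-4^k)$. As $w_k=2^{-k}$ on the support of $f_k^0$, the vector $f^0$ lies in the domain of $A$, and $b:=Af^0\in H$. On $H$ we take $\lambda(a)=-i\langle a,b\rangle$. We may choose $\rho_t=\delta_0$, and then
\[
\Phi_{s,t}(x)=S_{t-s}(x+f^0)-f^0 .
\]

Let $Y_k$ be independent and uniform on $C_k$, and put $Z_k=\chi(\cdot-Y_k)$. The norm of $Z_k$ equals $2^{-k}\|\chi\|_{L^2}$ outside an event of probability at most $(2\cdot4^k+1)8^{-k}$. By the Borel--Cantelli lemma, $Z\in\widetilde H$ almost surely. The law of $Z$ is invariant under $(S_r)$. Hence the law of $Z-f^0$ is an invariant probability measure for $\pi$ on $H$, and so defines a periodic entrance law.

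Suppose that $\phi=\Phi_{0,1}$ has a fixed point $x$. Every component of $f=x+f^0$ then has period $1$ and total integral $1$. So $\int_0^1f_k\,du=8^{-k}$, and
\[
\|f_k\|\ge8^{-k}\min_{[0,1]}w_k=16^{-k}e^{4^k-1}\longrightarrow\infty,
\]
which is impossible. Therefore no extremal entrance law is periodic. Condition \eqref{percrit} fails as well, because a bounded orbit $b_{-n,0}=\phi^n(0)$ would yield a fixed point by averaging.

\begin{thebibliography}{99}

\bibitem{AUY} J.~Akahori, C.~Uenishi and K.~Yano. Stochastic equations on compact groups in discrete negative time. \emph{Probab. Theory Related Fields}, 140:569--593, 2008.

\bibitem{CM} A.~Chojnowska-Michalik. On processes of Ornstein--Uhlenbeck type in Hilbert space. \emph{Stochastics}, 21:251--286, 1987.

\bibitem{Cs} I.~Csisz\'ar. On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups. \emph{Z. Wahrsch. Verw. Gebiete}, 5:279--295, 1966.

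\bibitem{Dy78} E.~B. Dynkin. Sufficient statistics and extreme points. \emph{Ann. Probab.}, 6:705--730, 1978.

\bibitem{Dy89} E.~B. Dynkin. Three classes of infinite-dimensional diffusions. \emph{J. Funct. Anal.}, 86:75--110, 1989.

\bibitem{Ei} T.~Eisner. \emph{Stability of Operators and Operator Semigroups}. Birkh\"auser, Basel, 2010.

\bibitem{EG} S.~N. Evans and T.~Gordeeva. Stochastic equations on projective systems of groups. arXiv:1106.2837.

\bibitem{FR} M.~Fuhrman and M.~R\"ockner. Generalized Mehler semigroups: the non-Gaussian case. \emph{Potential Anal.}, 12:1--47, 2000.

\bibitem{GL} M.~Geissert and A.~Lunardi. Invariant measures and maximal $L^2$ regularity for nonautonomous Ornstein--Uhlenbeck equations. arXiv:0801.3224.

\bibitem{Kn} F.~Kn\"able. Ornstein--Uhlenbeck equations with time-dependent coefficients and L\'evy noise in finite and infinite dimensions. \emph{J. Evol. Equ.}, 11:959--993, 2011.

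\bibitem{KR} U.~Kumar and M.~Riedle. Invariant measure for the stochastic Cauchy problem driven by a cylindrical L\'evy process. arXiv:1904.03118.

\bibitem{OR} S.-X. Ouyang and M.~R\"ockner. Time inhomogeneous generalized Mehler semigroups and skew convolution equations. \emph{Forum Math.}, 28:339--376, 2016. See also arXiv:1009.5314.

\bibitem{Pal} V.~P. Palamodov. Homological methods in the theory of locally convex spaces. \emph{Russian Math. Surveys}, 26:1--64, 1971.

\bibitem{Pa} K.~R. Parthasarathy. \emph{Probability Measures on Metric Spaces}. Academic Press, New York, 1967.

\bibitem{Ra} C.~R.~E. Raja. Operator decomposable measures and stochastic difference equation. arXiv:1312.7647.

\bibitem{RR} N.~Rezvani Majid and M.~R\"ockner. The structure of entrance laws for time-inhomogeneous Ornstein--Uhlenbeck processes with L\'evy noise in Hilbert spaces. arXiv preprint, first posted July 2015.

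\bibitem{We} J.~Wengenroth. \emph{Derived Functors in Functional Analysis}. Lecture Notes in Mathematics 1810, Springer, Berlin, 2003.

\bibitem{Wo} R.~Wooster. Evolution systems of measures for non-autonomous Ornstein--Uhlenbeck processes with L\'evy noise. arXiv:0901.2899.

\bibitem{Zh} G.~Zhao. Stochastic operator algebras: intrinsic cumulant geometry. arXiv:2606.29292.

\end{thebibliography}

\end{document}
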